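\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rational dressing and Tzitz\'eica transformations]
{Every rational dressing action is a composition of Tzitz\'eica transformations}
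\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dressing action of any rational loop of degree $d$ on proper indefinite affine spheres is a composition of at most $d+2\lfloor d/2\rfloor$ real or complex Tzitz\'eica transformations, and that for every $d$ some loop needs this many simple factors. The generating set proposed by E.~Wang misses exactly one family of loops. We compute the action of that family, decide for which sets of poles no auxiliary pole is needed, and give a presentation of the rational loop group by quadratic relations.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{tz}
(\ln h)_{xy}=h-h^{-2}
\end{equation}
and the transformation $h\mapsto h-2(\ln\phi)_{xy}$ of its solutions both go back to Tzitz\'eica's work \cite{Tzi10} on the surfaces now called proper indefinite affine spheres. Following the approach of Terng \& Uhlenbeck \cite{TU00}, E.~Wang \cite{Wan06} identified this transformation with the dressing action of a loop with three simple poles. He also constructed real loops with six poles from conjugate pairs of complex transformations. At the end of his Section 5 he proposed that these loops and their rank $2$ analogues generate all rational elements of the twisted loop group, and he left the problem open.

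Generating theorems are known for other rational loop groups. They are due to Uhlenbeck \cite{Uhl89} for $\mathrm U(n)$, to Donaldson, Fox \& Goertsches \cite{DFG08} for other compact groups and for twistings of order two, and to Goertsches \cite{Goe13} and G.~Wang, Goertsches \& E.~Wang \cite{WGW18} for $\mathrm{GL}(n,\C)$, $\mathrm{GL}(n,\R)$ and $\mathrm U(p,q)$. For matrix functions with no symmetry, Zuidwijk \cite{Zui97} showed that $2d-1$ factors of degree one suffice in McMillan degree $d$. The idea of inserting auxiliary poles is present in \cite{Zui97} and \cite{WGW18}. None of these results covers the twisting of order six that belongs to affine spheres. For that twisting, Lin, Wang \& Wang \cite{LWW15} treated loops with three or six poles in the definite case, and we know of no generating theorem.

We extend the main theorem of \cite{Wan06} from the simplest loops to all rational loops, with the optimal number of factors (Theorems \ref{main} and \ref{sharp}). Wang's conjecture turns out to be false as stated: his loops generate exactly the elements with no pole on the lines $\lambda^3\in i\R$. It becomes true when one explicit family is added (Corollary \ref{conj}). The enlarged set generates without auxiliary poles, apart from one exceptional case (Theorem \ref{poles}), and all its relations follow from quadratic ones (Theorem \ref{pres}).

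Section 2 recalls the loop group and the result of \cite{Wan06}. In Section 3 we replace loops by lattices, as in the Grassmannian model of Pressley \& Segal \cite{PS86}. Section 4 contains the results on dressing, and Section 5 those on the group structure. The tree and height function arguments there are modelled on the study of arithmetic groups acting on buildings (\cite{Ser80}, \cite{BKW13}), although we quote no result from that theory. Section 6 gives examples.

\section{Affine spheres and the rational loop group}

Put $\gamma=\lambda^3$. Let $h$ be a nowhere zero solution of \eqref{tz} on a simply connected domain containing the origin. Its \emph{frame} $F(x,y,\lambda)$ is defined by $F(0,0,\lambda)=I$ and
\[
F^{-1}\ud F=\begin{pmatrix}h_x/h&0&\lambda\\ \lambda&-h_x/h&0\\0&\lambda&0\end{pmatrix}\ud x
+\lambda^{-1}\begin{pmatrix}0&h^{-2}&0\\0&0&h\\h&0&0\end{pmatrix}\ud y .
\]
Then $F=(X_x/\lambda,\ \lambda X_y/h,\ X)$, where
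\begin{equation}\label{lin}
(X_x/h)_x=\gamma X_y/h^2,\qquad X_{xy}=hX,\qquad (X_y/h)_y=X_x/(\gamma h^2).
\end{equation}
For real $h$ and $\lambda$, the map $X$ is a proper indefinite affine sphere. We allow complex $h$ at intermediate stages.

Let $\Gamma^{\C}$ be the group of rational $3\times3$ matrix functions $g(\lambda)$ that are holomorphic and invertible at $0$ and $\infty$ and satisfy
\[
g(\infty)=I,\quad g_{ij}\in\lambda^{i-j}\C(\gamma),\quad g(\lambda)Pg(-\lambda)^t=P,
\quad P=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
Write $\bar g(\lambda)=\overline{g(\bar\lambda)}$, and let $\Gamma$ be the subgroup where $\bar g=g$. This is the group of rational elements of $\Lambda_-^{\tau,\sigma}\mathrm{GL}(3,\C)$ in \cite{Wan06}. The poles of $g$ come in triples, and we define $\deg g$ to be one third of the McMillan degree.

Suppose that $gF=\tilde F\tilde g$, where $\tilde F$ is holomorphic from $\C_*=\C\setminus\{0\}$ to $\SL(3,\C)$ and $\tilde g\in\Gamma^\C$. By Liouville's theorem this factorization is unique, so it is real if $g$ and $F$ are. The \emph{dressing action} is $g*F=\tilde F$. The new surface is $\hat X=g^{-1}\tilde X$, where $\tilde X$ is the last column of $\tilde F$.

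Let $\Delta=\{z\in\C^3: z_3=0\text{ or }2z_1z_2=z_3^2\}$. For $\alpha\in\C_*$ and a line $\ell\not\subset\Delta$, spanned by $l=(a,b,1)$, Wang's rank $1$ element of $\Gamma^\C$ is
\begin{equation}\label{simple}
g_{\alpha,\ell}=I+\frac{2}{\lambda^3-\alpha^3}
\begin{pmatrix}
\frac{\alpha^3ab}{2ab-1}&\frac{\alpha\lambda^2b^2}{2ab-1}&\frac{\alpha^2\lambda b}{2ab-1}\\
\alpha^2\lambda a^2&\alpha^3ab&\alpha\lambda^2a\\
\alpha\lambda^2a&\alpha^2\lambda b&\alpha^3
\end{pmatrix}.
\end{equation}

\begin{thm}[{\cite[Lemma 4.5, Theorem 4.6]{Wan06}}]\label{wang}
Put $c=\alpha^3$ and $\phi=lX(\alpha)$. Where $\phi\ne0$ and $2\phi_x\phi_y\neq h\phi^2$, the dressing $g_{\alpha,\ell}*F$ exists and is the Tzitz\'eica transformation
\begin{equation}\label{tt}
\hat h=h-2(\ln\phi)_{xy},\qquad
\hat X=\frac{(\gamma-c)hX-2\gamma(\ln\phi)_xX_y+2c(\ln\phi)_yX_x}{(\gamma+c)h}.
\end{equation}
\end{thm}

The proof in \cite{Wan06} is a residue computation that does not use reality, so it applies to complex $h$, $\alpha$ and $\ell$.

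\begin{defn}
The \emph{Tzitz\'eica elements} are the following members of $\Gamma$.
\begin{itemize}
\item[(I)] The loops $g_{\alpha,\ell}$ with $\alpha$ and $\ell$ real.
\item[(II)] The real products $g_{\bar\alpha,\ell'}\,g_{\alpha,\ell}$ with $\alpha^3\notin\R\cup i\R$.
\item[(III)] The real products $g_{\bar\alpha,\ell'}\,g_{\alpha,\ell}\neq I$ with $\alpha^3\in i\R$.
\end{itemize}
We denote the set of all of them by $\ct$.
\end{defn}

Type II consists of the loops $f_{\alpha,\ell}$ of \cite[Proposition 5.4]{Wan06}. Type III is the case excluded there. It will be made explicit in Proposition \ref{three}.

A \emph{place} is a set $\{\pm c,\pm\bar c\}\subset\C_*$. It is called \emph{real} if $c\in\R$, \emph{imaginary} if $c\in i\R$, and \emph{complex} otherwise. For a set $S$ of places, let $\Gamma_S$ consist of the $g\in\Gamma$ such that the cube of every pole lies in a place of $S$. It is a subgroup, because $g(\lambda)^{-1}=Pg(-\lambda)^tP$.

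\section{Lattice description of rational loops}

Let $K=\C(\gamma)$ and $R=\C[\gamma,\gamma^{-1}]$. Let $V$ be the $K$-space of row vectors $v(\lambda)$ with $v_j\in\lambda^{-j}K$. The form
\[
\langle u,v\rangle=u(\lambda)Pv(-\lambda)^t\in K
\]
is nondegenerate and Hermitian for the involution $\gamma\mapsto-\gamma$. The group $\Gamma^\C$ acts on the right by isometries.

A \emph{lattice} is a finitely generated $R$-module $L\subset V$ such that $L=\{v:\langle v,L\rangle\subset R\}$. The Laurent polynomial vectors form a lattice $E$. It has a $\C$-basis consisting of one monomial $\lambda^n\mathbf e_j$ for each $n\in\Z$, where $j\equiv-n$ mod $3$.

For $c\in\C_*$ let $\co_c\subset K$ be the local ring at $c$. Put $L_c=\co_cL$ and $L(c)=L_c/(\gamma-c)L_c$. A lattice amounts to a family of free $\co_c$-modules $L_c$ of rank three, equal to $E_c$ for almost all $c$, with $L_{-c}$ dual to $L_c$. The form induces a perfect pairing of $L(c)$ with $L(-c)$, and $\perp$ refers to this pairing.

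Put $\dist(L,M)=\dim_\C(L+M)/L$. By duality, the points $\pm c$ together contribute the length of $(L_c+M_c)/(L_c\cap M_c)$. Hence $\dist$ is a metric, and the Smith--McMillan form shows that $\deg g=\dist(E,Eg)$.

For $z\in\PP L(c)$ we define a lattice $L[c,z]$ by
\[
L[c,z]_c=L_c+\co_c\,\frac{z}{\gamma-c},\qquad L[c,z]_{-c}=\{u\in L_{-c}:u(-c)\perp z\},
\]
with no change at other points. We call this a \emph{move} at $c$. Its inverse is a move at $-c$. The above description of the distance gives
\begin{equation}\label{pm}
\dist(L[c,z],M)-\dist(L,M)=\begin{cases}-1&\text{if }L[c,z]_c\subset L_c+M_c,\\+1&\text{otherwise.}\end{cases}
\end{equation}
So $\dist(L,M)$ is the least number of moves leading from $L$ to $M$.

Let $H^{p,q}(L)$ be the space of $v\in L$ that are $O(\lambda^p)$ at $0$ and $O(\lambda^q)$ at $\infty$. It is the space of sections of a vector bundle on the $\gamma$-sphere. The Euler characteristic of this bundle is $q-p+1$: this is clear for $E$, and a move does not change it. Put
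\[
H_p(L)=H^{p+1,p}(L),\qquad\nu_p(L)=\dim H_p(L),\qquad\delta(L)=\max_p\nu_p(L).
\]
Clearly $\nu_{p+3}=\nu_p$. We call $L$ \emph{regular} if $\delta(L)=0$.

\begin{lem}\label{cell}
The map $g\mapsto Eg$ is a bijection from $\Gamma^\C$ to the set of regular lattices. It maps $\Gamma$ onto the regular lattices that are real, that is, satisfy $\bar L=L$.
\end{lem}
\begin{proof}
We have $H_p(Eg)=H_p(E)g=0$. If $Eg=E$, then $g$ has no pole and $g=I$. So the map is well defined and injective.

Let $L$ be regular. By Riemann--Roch there is $0\ne v_i\in H^{-i,-i}(L)$ for $i=1,2,3$. Since $H_{-i}(L)=H_{-i-1}(L)=0$, the values of $\lambda^iv_i$ at $0$ and $\infty$ are nonzero, and they are multiples of $\mathbf e_i$. Normalize the value at $\infty$ to be $\mathbf e_i$, and let $g$ have rows $\lambda^iv_i$. The entries of $g(\lambda)Pg(-\lambda)^t$ are Laurent polynomials bounded at $0$ and $\infty$, so this matrix equals $P$. Thus $g\in\Gamma^\C$ and $Eg\subset L$. Both modules are self-dual, so they are equal. The last assertion follows from injectivity.
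\end{proof}

\begin{lem}\label{xi}
If $L$ is not regular, then the spaces $H_p(L)$ together span one isotropic $K$-line. Let $\xi=\xi_L$ generate the intersection of this line with $L$. If $\xi$ has order $m_0$ at $0$ and degree $m_\infty$ at $\infty$, as a function of $\lambda$, then
\[
\nu_p(L)=\#\{n\in\Z: m_\infty\le n<m_0,\ n\equiv p \bmod 3\}.
\]
Moreover $\nu_{-p-1}=\nu_p$, so that $\delta=\max(\nu_0,\nu_1)$.
\end{lem}
\begin{proof}
For $u\in H_p(L)$ and $v\in H_q(L)$, the Laurent polynomial $\langle u,v\rangle$ has order at least $p+q+2$ and degree at most $p+q$. So it vanishes. A totally isotropic subspace of $V$ has dimension at most one. Hence $H_p(L)$ is spanned by the vectors $\gamma^j\xi$ that it contains, and this gives the formula.

If $m_0$ or $m_\infty$ were divisible by $3$, the corresponding leading coefficient of $\xi$ would be a multiple of $\mathbf e_3$. This contradicts $\langle\xi,\xi\rangle=0$. Therefore the interval $[m_\infty,m_0)$ contains $3j$ exactly when it contains $3j-1$, and $\nu_{-1}=\nu_0$. Finally $\nu_{-2}=\nu_1$ by periodicity.
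\end{proof}

\begin{lem}\label{move}
Let $L'=L[c,z]$ and $p\in\{0,1\}$. Then $|\nu_p(L')-\nu_p(L)|\le1$, and the following hold.
\begin{itemize}
\item[(a)] If $\nu_p(L)>0$ and $z\not\perp\xi$, then $\nu_p(L')=\nu_p(L)-1$.
\item[(b)] If $L$ is not regular and $z\perp\xi$, then $\xi\in L'$ and $\nu_p(L')\geq\nu_p(L)$. Equality holds unless $z=\xi(c)$.
\item[(c)] If $\nu_p(L)=0$, then $\{z:\nu_p(L')>0\}$ is a line when $p=0$ and a smooth conic when $p=1$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim holds because $L\cap L'$ has codimension one in both lattices. In (b), $\xi$ is still primitive in $L'$ unless $z=\xi(c)$, so Lemma \ref{xi} applies.

(a) Choose $u=\gamma^j\xi\in H_{-p-1}(L)$. Suppose that some $v\in H_p(L')$ is not in $L$. Then $\langle v,u\rangle$ has a simple pole at $c$, has no other pole, and vanishes at both $0$ and $\infty$. No rational function of $\gamma$ does this. So $H_p(L')$ consists of those $f\xi\in H_p(L)$ for which $f(-c)=0$.

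(c) The bundle defining $H_p(L)$ has no cohomology. So for each $z\in L(c)$ there is a unique $s_z\in(\gamma-c)^{-1}L$ that has residue $z$ and is $O(\lambda^{p+1})$ at $0$ and $O(\lambda^p)$ at $\infty$. Let
\[
B(z,z')=\Res_{\gamma=c}\langle s_z,s_{z'}\rangle ,
\]
which is the pairing of $z$ with $s_{z'}(-c)$. Then $\nu_p(L')>0$ if and only if $B(z,z)=0$. If $s_z(-c)=0$, then $\frac{\gamma-c}{\gamma+c}s_z\in H_p(L)$, and so $z=0$. Hence $B$ is nondegenerate.

The function $\langle s_z,s_{z'}\rangle$ has at most simple poles at $\pm c$. It is $O(\lambda^{2p+2})$ at $0$ and $O(\lambda^{2p})$ at $\infty$. For $p=1$ it is therefore a constant multiple of $\gamma^2/(\gamma^2-c^2)$. This is even in $\gamma$, so $B$ is symmetric and we get a smooth conic.

For $p=0$ and $z=z'$ the function is even because the form is Hermitian. So it equals $\gamma^2/(\gamma^2-c^2)$ times its value at $\infty$, which is $(s_z)_3(\infty)^2$. Thus $B(z,z)$ is the square of a linear form. This form is not zero, since a nondegenerate bilinear form in dimension three is not skew.
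\end{proof}

We call the line in (c) the \emph{exceptional line}. For $L=E$ and $c=\alpha^3$, identify $E(c)$ with $\C^3$ by evaluation at $\alpha$. With $\mu=\lambda/\alpha$ we have $(\gamma-c)s_z=(z_1\mu^2,z_2\mu^{1+3p},z_3\mu^3)$. So the exceptional line is $z_3=0$ and the conic is $2z_1z_2=z_3^2$. By \eqref{simple}, $Eg_{\alpha,\ell}=E[c,\ell]$. Hence the $g_{\alpha,\ell}$ are exactly the elements of degree one.

We now impose the reality condition.

\begin{defn}
Two distinct real lattices $L$ and $M$ are joined by a \emph{step} if either $M=L[c,z]$ with $c$ real, or $M=L[c,z][\bar c,z']$ with $c$ not real. In the second case $L[c,z]$ and its conjugate are the \emph{middle lattices} of the step. A step is \emph{good} if its ends and its middle lattices are regular.
\end{defn}

These notions are symmetric in $L$ and $M$. By Lemma \ref{cell}, $Eg$ and $Eg'$ are joined by a good step exactly when $g'g^{-1}\in\ct$. So \emph{factorizations of $g$ into Tzitz\'eica elements are the same as paths of good steps from $E$ to $Eg$.}

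At a real place, a step is given by a real point $z\in\PP L(c)$. At a complex place, it is given by any $z\in\PP L(c)$, and then $z'=\bar z$.

At an imaginary place put $\co=\co_c$, $t=i(\gamma-c)$ and $(u|v)=\langle u,\bar v\rangle$. This form is Hermitian for the involution $f\mapsto\overline{f(-\bar\gamma)}$, which preserves $\co$ and fixes $t$. A real lattice is described at this place by a module $L_c$ that is self-dual for $(\,|\,)$. For $\lambda\in i\R$ we have $(u|v)=u(\lambda)P\,\overline{v(\lambda)}{}^{\,t}$. So the induced form on $L(c)$ has signature $(2,1)$.

\begin{lem}\label{tree}
Let $L$ be real and $c$ imaginary. The real lattices $M\ne L$ that differ from $L$ only at $\pm c$ are the lattices $L(v,n)$ given by
\[
L(v,n)_c=\co\,t^{-n}v+\{u\in L_c:(u|v)\in t^n\co\},
\]
where $n\ge1$ and $v\in L_c$ is primitive with $(v|v)\in t^{2n}\co$. We have $\dist(L,L(v,n))=2n$, and $L,L(v,1),\dots,L(v,n)$ is a path of steps. Call $v(c)\in\PP L(c)$ the \emph{direction} of $L(v,n)$.
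\begin{itemize}
\item[(a)] If $L(v,n)$ and $L(v',n')$ have different directions, their distance is $2n+2n'$.
\item[(b)] If $L(v,1)$ and $L(v',1)$ have the same direction, they are equal or joined by a step.
\end{itemize}
\end{lem}
\begin{proof}
By self-duality, the elementary divisors of $M_c$ relative to $L_c$ are $t^{-n},1,t^n$ for some $n$. So $L_c+M_c=L_c+\co t^{-n}v$, with $v$ primitive and $t^{-n}v\in M_c$. Dualizing determines $L_c\cap M_c$, and the formula follows. Conversely, the displayed module is integral and has the same volume as $L_c$, so it is self-dual.

Consecutive modules in the stated path contain a common submodule of colength one. So do the two modules in (b). In (a), the product $(v|v')$ is a unit, because distinct null lines in signature $(2,1)$ are not orthogonal. So $(t^{-n}v\,|\,t^{-n'}v')$ has a pole of order $n+n'$, and the distance is at least $2n+2n'$. The triangle inequality gives equality.
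\end{proof}

Lemma \ref{tree} and \eqref{pm} show that any two real lattices $L$, $M$ are joined by a path of steps with exactly $\dist(L,M)$ moves. This path uses only the places where $L$ and $M$ differ.

A step at a place $s$ changes only the modules at $s$. So it can be applied simultaneously to all lattices, real or not, that agree at $s$ with a given real lattice. \emph{Generic} will mean belonging to an open dense subset of the parameter space. For an imaginary place, that space is the copy of $\R^4$ in the next proof.

\begin{lem}\label{generic}
Suppose that finitely many lattices agree at a place $s$ with one real lattice $L$. Then, for each of them, each move of a generic step at $s$ replaces $\delta$ by $\max(\delta-1,0)$.
\end{lem}
\begin{proof}
It suffices to treat one lattice. By Lemma \ref{move}, a single move has this effect for all $z$ outside a curve. In an algebraic family of moves, $\nu_p$ is the nullity of a matrix depending algebraically on the parameters, so it is upper semicontinuous. Hence the required property holds on a nonempty Zariski open subset of the variety of moves at $c$, or of pairs of moves at $c$ and $\bar c$. It remains to see that the steps are Zariski dense in these varieties.

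For a real place the steps form $\R\PP^2\subset\C\PP^2$. For a complex place they form $\{(z,\bar z)\}\subset\C\PP^2\times\C\PP^2$. Both sets are Zariski dense.

For an imaginary place, the pairs of moves form a $\PP^2$-bundle over $\PP^2$. Choose a basis $u_-,u_0,u_+$ of $L_c$ whose Gram matrix, modulo $t^2$, has ones on the antidiagonal and zeros elsewhere. The modules
\[
\co\,t^{-1}\bigl(u_-+\zeta u_0+(\beta+\beta't)u_+\bigr)+\co\,(u_0-\zeta'u_+)+\co\,tu_+
\]
form an open chart $\C^4$ of the bundle. They are self-dual when $\zeta'=\bar\zeta$, $2\re\beta=-|\zeta|^2$ and $\re\beta'=0$. In the coordinates $\zeta+\zeta'$, $i(\zeta-\zeta')$, $i(2\beta+\zeta\zeta')$, $i\beta'$, this locus is $\R^4\subset\C^4$.
\end{proof}

\section{Dressing actions of rational elements}

We begin with the elements of type III.

\begin{prop}\label{three}
The elements of type III are the products
\[
n_{\alpha,\ell,r}=g_{-\alpha,\ell_r}\,g_{\alpha,\ell},\qquad
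\ell_r=\C\cdot\Bigl(a+ir(a+\bar a),\ \frac{b-ir(b+\bar b)}{2ab-1},\ 1\Bigr).
\]
Here $\alpha\in i\R$ and $r\in\R$ are nonzero, $\ell=\C\cdot(a,b,1)$ satisfies $a\bar b+\bar ab+1=0$, and $\ell,\ell_r\not\subset\Delta$. With $\phi=(a,b,1)X(\alpha)$, the element $n_{\alpha,\ell,r}$ acts on a real solution by $h\mapsto h-2(\ln\Theta)_{xy}$, where
\begin{equation}\label{theta}
\ud\Theta=\im(\bar\phi\phi_x)\ud x-\im(\bar\phi\phi_y)\ud y,\qquad\Theta(0,0)=\frac1{2r}.
\end{equation}
\end{prop}
\begin{proof}
Let $c=\alpha^3$. By Lemma \ref{tree}, the steps from $E$ with a regular middle lattice lead to the lattices $E(v,1)$ whose direction $\ell=v(\alpha)$ is null and not in $\Delta$. Since $(\mathbf e_3|v)$ is a unit, we may take
\[
v=\bigl(a\alpha/\lambda,\ b\lambda/\alpha,\ 1+\kappa(\gamma-c)/c\bigr),\qquad\kappa\in\C .
\]
The condition $(v|v)\in t^2\co$ says that $a\bar b+\bar ab+1=0$ and $\kappa\in i\R$.

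The step consists of the move to $Eg_{\alpha,\ell}$, followed by the move at $-c$ in the direction $\bar v$. So the second factor, if it exists, is $g_{-\alpha,\ell'}$, where $\ell'$ is spanned by $(\bar vg_{\alpha,\ell}^{-1})(-\alpha)$. The corresponding scalar solution $\phi'$ is the value of $\bar v\hat X$ at $\lambda=-\alpha$.

Put $\Phi=\bar vX$ and $\Omega=\phi\,\bar v\hat X$. Differentiating \eqref{tt} and using \eqref{lin}, we get
\[
\Omega_x=\phi\Phi_x-\phi_x\Phi,\qquad\Omega_y=\phi_y\Phi-\phi\Phi_y .
\]
At the origin $F=I$, and \eqref{tt} gives $(\gamma+c)\Omega=(\gamma-c)\bar v_3+2\gamma a\bar b-2c\bar ab$.

Now let $\lambda\to-\alpha$. Then $\Phi\to\bar\phi$ and $\Omega\to\phi\phi'$. The value of $\phi\phi'$ at the origin is $a\bar b-\bar ab+2\bar\kappa$, which runs through $i\R$. If it is zero, then $\ell'\subset\Delta$. Otherwise write it as $1/(ir)$. Then $\phi\phi'=-2i\Theta$, with $\Theta$ as in \eqref{theta}, and two applications of \eqref{tt} give the formula for the action.

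Finally, $\ell'$ is spanned by $(-\phi'_x/\alpha,\,-\alpha\phi'_y/\hat h,\,\phi')$ at the origin. There $\phi=1$, $\phi_x=\alpha a$, $\phi_y=hb/\alpha$ and $\hat h=(2ab-1)h$. This gives $\ell'=\ell_r$.
\end{proof}

Formula \eqref{theta} is the classical quadrature for two successive Moutard transformations, and we do not claim it as new. See \cite{KS97} for the Tzitz\'eica transformation as a Moutard transformation.

Next we determine when two loops have the same action. The \emph{vacuum} $h=1$ has the frame $F_0=\exp(x\lambda N+y\lambda^{-1}N^{-1})$, where $N$ is the cyclic permutation matrix with $N_{21}=N_{32}=N_{13}=1$.

\begin{lem}\label{kernel}
If $k\in\Gamma$ and $k*F_0=F_0$ near the origin, then $k$ commutes with $N$. The elements of $\Gamma$ that act trivially on all germs of affine spheres are the scalar loops.
\end{lem}
\begin{proof}
The loop $F_0^{-1}kF_0$ is rational in $\lambda$. In an eigenbasis of $N$, and for $y=0$, its off-diagonal entries are those of $k$ multiplied by nonconstant exponentials. So they vanish, and $k$ commutes with $N$.

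Scalar loops clearly act trivially. If $k$ acts trivially, so does $DkD^{-1}$, where $D=\diag(1,1,\frac{\gamma+1}{\gamma-1})\in\Gamma$. Both matrices are then circulant, which forces $k$ to be scalar.
\end{proof}

\begin{thm}\label{main}
Every $g\in\Gamma$ of degree $d$ is a product of Tzitz\'eica elements that together contain $m\le d+2\lfloor d/2\rfloor$ factors $g_{\alpha,\ell}$. For every proper indefinite affine sphere with frame $F$, the dressing $g*F$ is defined on an open dense set containing the origin. On that set it is the composition of the corresponding $m$ Tzitz\'eica transformations \eqref{tt}. In particular, the new solution is
\[
h-2\bigl(\ln(\phi_1\cdots\phi_m)\bigr)_{xy},
\]
where $\phi_1,\dots,\phi_m$ are the successive scalar solutions.
\end{thm}
\begin{proof}
Join $E$ to $Eg$ by a path of steps with $d$ moves. Let $Y_0,\dots,Y_d$ be the lattices on it, including the middle ones. The two ends are regular, so Lemma \ref{move} gives
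\[
\delta(Y_i)\le\min(i,d-i)\le k:=\lfloor d/2\rfloor .
\]
Choose a real place that the path does not use, and apply $k$ successive generic steps at that place to all the $Y_i$ at once. Let $Y_i^j$ be the result after $j$ steps. By Lemma \ref{generic}, every $Y_i^k$ is regular, and so is every $Y_0^j$ and every $Y_d^j$. Hence
\[
E=Y_0^0,\ \dots,\ Y_0^k,\ Y_1^k,\ \dots,\ Y_d^k,\ Y_d^{k-1},\ \dots,\ Y_d^0=Eg
\]
is a path of good steps with $d+2k$ moves. This is the factorization.

Now apply Theorem \ref{wang} to one factor after another. Formula \eqref{tt} is linear in $X$, so it commutes with the constant matrices that relate $\hat X$ to $\tilde X$. It remains to check that the excluded set is nowhere dense at each stage.

The vector $lF(\alpha)=(\phi_x/\alpha,\alpha\phi_y/h,\phi)$ never vanishes. So $\ud\phi\neq0$ on the zero set of $\phi$. For $\psi=2\phi_x\phi_y/h-\phi^2$, equation \eqref{lin} gives
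\[
\psi_x=2c\,\phi_y^2/h^2,\qquad\psi_y=2\phi_x^2/(ch^2).
\]
So $\ud\psi\ne0$ on the zero set of $\psi$. Both zero sets are therefore closed with empty interior. They miss the origin, because $\ell\not\subset\Delta$.
\end{proof}

The bound cannot be improved.

\begin{thm}\label{sharp}
{\rm(a)} For every $d$ there is $g\in\Gamma$ of degree $d$ that is not a product of fewer than $d+2\lfloor d/2\rfloor$ elements $g_{\alpha,\ell}$, real or complex.

{\rm(b)} Let $d$ be a positive multiple of $4$ and let $s$ be an imaginary place. There is $g\in\Gamma_{\{s\}}$ of degree $d$ with the following property. Every product of Tzitz\'eica elements that has the same dressing action as $g$ contains at least $2d$ factors $g_{\alpha,\ell}$, and at least $d$ of them belong to places other than $s$.
\end{thm}
\begin{proof}
(a) We may assume that $k=\lfloor d/2\rfloor\geq1$. Take $c=1$ and $t=\gamma-1$, and put
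\[
M_k=E\diag\bigl((\gamma-1)^{-k},(-\gamma-1)^k,1\bigr).
\]
Here $\xi=\lambda^{-1}(\gamma-1)^{-k}\mathbf e_1$, so $\delta(M_k)=k$. Starting from $M_k$, make $k$ generic real moves at $-c$, giving $M_{k-1},\dots,M_0$. Starting again from $M_k$, make $d-k$ generic real moves at $c$, giving $M_{k+1},\dots,M_d$. Then $M_0$ and $M_d$ are regular.

If $A\subset A'$ and $A'/A$ is cyclic, then a generic $z\in A'/tA'$ generates $A'/A$, and so $(A'+\co_ct^{-1}z)/A$ is cyclic too. The same holds at $-c$. Hence $(M_0)_{-c}/(M_k)_{-c}$ is cyclic, and so is its dual $(M_k)_c/(M_0)_c$. Continuing at $c$, we find that $(M_d)_c/(M_0)_c$ is cyclic of length $d$. Write $M_0=Eg_0$ and $M_d=Egg_0$. Then $g\in\Gamma$ has degree $d$.

Let $Y$ be any lattice. By cyclicity, $(M_{i-1})_c=t(M_i)_c+(M_0)_c$. So for $i\geq2$ the inclusion $(M_i)_c\subset(M_{i-1})_c+Y_c$ implies the same inclusion with $i-1$ in place of $i$. By \eqref{pm}, the sequence $\dist(Y,M_i)$ therefore first falls and then rises, by one at each index. Thus $\dist(Y,M_k)$ equals either $\dist(Y,M_0)-k$ or $\dist(Y,M_d)-(d-k)$. If $Y$ is regular, then $\dist(Y,M_k)\ge k$, and so
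\[
\dist(Y,M_0)\ge2k\qquad\text{or}\qquad\dist(Y,M_d)\ge d .
\]

A factorization of $g$ with $m$ factors gives a sequence of $m\ge d$ moves from $M_0$ to $M_d$ through regular lattices. Take for $Y$ the lattice reached after $2k-1$ moves. We get $m\ge d+2k-1$. Since $m\equiv d$ mod $2$ by \eqref{pm}, it follows that $m\ge d+2k$.

(b) Let $d=4j$, $s=\{\pm c\}$ and $q=\gamma^2-c^2$. The lattice $L=E\diag(q^{-j},q^j,1)$ is real and has $\delta(L)=2j$. Starting from $L$, take two sequences of $j$ generic steps at $s$, with different first directions. They never return to $L$, and they end at regular lattices $M$ and $M'$, each at distance $2j$ from $L$.

By Lemma \ref{tree}(a), two lattices other than $L$ that are joined by a step at $s$ have the same direction from $L$. So $M$ and $M'$ have different directions, and $\dist(M,M')=4j$. For the same reason, every path of steps at $s$ from $M$ to $M'$ passes through $L$. Write $M=Eg_0$ and $M'=Egg_0$.

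By Lemma \ref{kernel}, a loop with the same action as $g$ is $\rho g$ for a scalar loop $\rho$. We have $|\rho|=1$ on the imaginary axis, so $\rho$ is a unit at $\pm c$. A factorization of $\rho g$ gives a path of good steps from $M$ to $\rho M'$. This path has at least $4j$ moves at $s$, and it contains a regular lattice $Y$ that agrees with $L$ at $s$.

The moves at other places that come before $Y$ lead from $L$ to $Y$. Those that come after $Y$ lead from $Y$ to $\rho L$. Since $\delta(L)=\delta(\rho L)=2j$, there are at least $2j$ moves of each kind.
\end{proof}

\begin{rem}
Part (a) concerns factorizations of the loop. Part (b) also allows the loop to be changed without changing its action. We have not determined the optimal bound in this second sense when $4\nmid d$, or when arbitrary chains of complex surfaces are allowed.
\end{rem}

\section{Generators, permutability and the group structure}

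The proof of Theorem \ref{main} uses one auxiliary place. We now decide when this can be avoided. The hard case is that of a single real or complex place, and we prepare for it first.

Fix such a place and a point $c$ in it. For a real lattice $L$, let $L^z$ be the step determined by $z\in\PP L(c)$, and let $L^w$ be the step determined by $w\in\PP L(-c)$. The points $z$ and $w$ are taken real if $c$ is real. Put
\[
\eta=\nu_0+2\nu_1 .
\]
If $L$ is not regular, call $z$ \emph{transverse} if $z\not\perp\xi_L$, and likewise for $w$. The line $K\xi_L$ is stable under conjugation, so $z$ is transverse exactly when $\xi_L\notin L^z$.

\begin{lem}\label{line}
Let $\eta(L)=k>0$ and $z\ne\xi(c)$. Then $\eta(L^w)\le k$ for generic $w\in z^\perp$. If $z$ is transverse, the inequality is strict. The same holds with $c$ and $-c$ exchanged.
\end{lem}
\begin{proof}
Let $Y$ be any lattice and $\Pi$ a line in one of its projective fibres. By Lemma \ref{move}, all but finitely many moves with direction in $\Pi$ behave as follows.
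\begin{itemize}
\item If $\eta(Y)>0$ and $\Pi\neq\xi_Y^\perp$, then $\eta$ decreases. Indeed, either $\nu_0>0$, and then $\nu_0$ drops while $\nu_1$ does not rise; or $\nu_0=0$, and then $\nu_1$ drops while $\nu_0$ rises by at most one.
\item If $\eta(Y)>0$ and $\Pi=\xi_Y^\perp$, then $\eta$ is unchanged.
\item If $\eta(Y)=0$, the new value is at most $1$. It is $0$ unless $\Pi$ is the exceptional line.
\end{itemize}
The first case proves the lemma for a real place.

For a complex place, take $Y=L[-c,w]$ with $w\in z^\perp$ generic, so that $\eta(Y)<k$. A generic move at $-\bar c$ with direction $w'\in\bar z^\perp$ then gives $\eta\le\max(k-1,1)$. This is what we need, except when $k=1$ and $z$ is transverse.

In that case $Y$ is regular and some $\gamma^j\xi$ lies in $H_0(L)$. The vector $\frac{\gamma-c}{\gamma+\bar c}\gamma^j\xi$ lies in $H_0(Y[-\bar c,\xi(-\bar c)])$. So the exceptional line of $Y$ at $-\bar c$ passes through $\xi(-\bar c)$. The line $\bar z^\perp$ does not, and hence we get $\eta=0$.

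By semicontinuity, the required inequality holds on a nonempty Zariski open subset of $z^\perp\times\bar z^\perp$. This subset contains $(w,\bar w)$ for generic $w$.
\end{proof}

\begin{thm}\label{poles}
Let $S$ be a set of places. The group $\Gamma_S$ is generated by the Tzitz\'eica elements that it contains if and only if $S$ does not consist of a single imaginary place.
\end{thm}
\begin{proof}
Theorem \ref{sharp}(b) shows that a single imaginary place is an exception. In the other cases we must join $E$ to $Eg$, for $g\in\Gamma_S$, by good steps at places of $S$.

\smallskip
\emph{At least two places.} Split $S$ into nonempty parts $S_1$ and $S_2$, and write a lattice as a pair $(A,B)$ of its data at the two parts. Let $E=(A_0,B_0)$ and $Eg=(A,B)$. Choose a path of steps from $A_0$ to $A$. By Lemma \ref{generic}, sufficiently many generic steps at a place of $S_2$ lead from $B_0$ to some $B'$ with two properties. These steps are good over $A_0$, and the chosen path is good over $B'$. So $E$ is joined to $(A,B')$ by good steps.

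Next choose a path from $B'$ to $B$. Generic steps at a place of $S_1$ lead from $A$ to some $A'$. They are good over both $B'$ and $B$, and the chosen path is good over $A'$. This joins $(A,B')$ to $(A',B')$, then to $(A',B)$, and then to $(A,B)$.

\smallskip
\emph{One real or complex place.} Let $\rho=\prod_{c'\in\{c,\bar c\}}\frac{\gamma+c'}{\gamma-c'}$. This is a scalar loop in $\Gamma$, and multiplication by it preserves each $\nu_p$. Consider the graph of real lattices that agree with $E$ outside the place, and let $\mathcal X$ be its quotient by the powers of $\rho$. The graph $\mathcal X$ is connected. If $z\perp w$, then
\begin{equation}\label{tri}
L_c\subset(L^z)_c\subset(\rho L^w)_c\subset(\rho L)_c ,
\end{equation}
and each inclusion has colength one. So $L,L^z,L^w$ form a triangle in $\mathcal X$. For a fixed edge, the third vertices of these triangles form one projective line, which is the same seen from either end.

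\emph{Claim 1. If $\eta(L)=k>0$, the neighbours of $L$ with $\eta<k$ all lie in one component $C(L)$ of the subgraph $\{\eta<k\}$.}

Let $U$ and $U'$ be the sets of $z$ and $w$ that give such neighbours. They are open and dense by Lemma \ref{move}, and their points are transverse by part (b) of that lemma. By Lemma \ref{line}, for each $z\in U$ a generic point of $z^\perp$ lies in $U'$, and the same holds with $U$ and $U'$ exchanged. So each $z\in U$ is adjacent to a point of $U'$. Given $w_1,w_2\in U'$, a generic $w\in U'$ satisfies $w^\perp\cap w_i^\perp\in U$ for $i=1,2$. This connects $w_1$ to $w_2$.

\emph{Claim 2. If $L$ and $L'=L^z$ both have $\eta=k>0$, then $C(L)=C(L')$.}

If the edge is transverse at one of its ends, Lemma \ref{line} provides a common neighbour with $\eta<k$, and we are done. Otherwise $\xi_L\in L'$ and $\xi_{L'}\in L$. We may then take $\xi_L=\xi_{L'}=\xi$, and it follows that $z\neq\xi(c)$. A generic $w\in z^\perp$ is transverse and has $\eta(L^w)\le k$. If $\eta(L^w)<k$, we are done.

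Suppose that $\eta(L^w)=k$. The vector $\rho^{-1}\xi$ has a pole at $-c$ in the direction $\xi(-c)\neq w$, so $\xi\notin\rho L^w$. Thus the edge from $L'$ to $\rho L^w$ is transverse at $L'$, and the edge from $L$ to $L^w$ is transverse at $L$. The first case gives $C(L)=C(L^w)=C(L')$.

Now take a path in $\mathcal X$ between regular vertices, and let $k>0$ be the maximum of $\eta$ on it. By Claims 1 and 2, each maximal run of vertices with $\eta=k$ can be replaced by a path in $\{\eta<k\}$. By descending induction, the two vertices are joined through regular vertices. It remains to make the edges good and to remove the powers of $\rho$.

Call an edge between regular vertices \emph{special} if the corresponding loop is $\diag(1,1,\rho^{\pm1})$. Special edges are good.

\emph{Claim 3. Every other edge between regular vertices lies in a triangle whose two remaining sides are good.}

By right translation we may assume that the edge runs from $E$ to $E^z$, with $z\ne(0,0,1)$. Then $z^\perp$ is not the exceptional line, so a generic $w\in z^\perp$ is not in $\Delta$. At a real place this means that the step to $E^w$ is good.

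At a complex place let $\beta^3=-c$, and follow the move to $Eg_{\beta,w}$ by a move at $-\bar c$ with direction $w'\in\bar z^\perp$. The exceptional line for this move is where the third coordinate of $w'g_{\beta,w}(\bar\beta)^{-1}$ vanishes. By \eqref{simple}, its equation is
\[
2\beta^2\bar\beta\,w_2w_1'-2\beta\bar\beta^2\,w_1w_2'+(\bar\beta^3-\beta^3)\,w_3w_3'=0 .
\]
This bilinear form is nondegenerate, so it does not vanish on a product of two planes in $\C^3$. A smooth conic contains no line. Hence a generic pair $(w,w')$ gives a regular lattice, and so does $(w,\bar w)$ for generic $w\in z^\perp$. Again the step to $E^w$ is good. The same argument at the other end of the edge proves the claim.

Claim 3 lets us replace any edge that is not good by two good ones. Applied to a good edge that is not special, it shows that \eqref{tri} can be chosen to be a path of three good steps from $E$ to $\rho E$. So $\rho$ is also a product of Tzitz\'eica elements at the given place.
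\end{proof}

\begin{cor}\label{conj}
The elements of types I and II, with or without their rank $2$ analogues, generate exactly the subgroup of loops in $\Gamma$ that have no pole on $\{\lambda^3\in i\R\}$. This subgroup is proper, and together with the elements $n_{\alpha,\ell,r}$ it generates $\Gamma$.
\end{cor}
\begin{proof}
Apply Theorem \ref{poles} to the set $S$ of all real and complex places. The rank $2$ analogues lie in $\Gamma_S$, and the elements of type III do not. The last statement is Theorem \ref{main}.
\end{proof}

The permutability formula \cite[Lemma 5.1]{Wan06} is a relation of the form $s_1s_2=s_3s_4$. We show that relations of this form imply all others.

\begin{thm}\label{pres}
The group $\Gamma$ has a presentation whose generating set is $\ct$ and whose relations are the identities $s_1s_2=s_3s_4$, with $s_i\in\ct\cup\{I\}$, that hold in $\Gamma$. The group of transformations that $\Gamma$ induces on affine spheres is its quotient by the scalar loops.
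\end{thm}
\begin{proof}
The second statement is Lemma \ref{kernel}. The Cayley graph of $(\Gamma,\ct)$ is the graph of regular real lattices and good steps. We must show that its closed paths can be contracted across cycles of length at most four.

We first do this in the graph of all real lattices and all steps. Steps at different places commute, so we may assume that the closed path uses a single place.

If the place is real or complex, choose a finitely generated module containing $Y_c$ for every $Y$ on the path. Take a vertex $Y$ for which $Y_c$ has maximal colength in this module. Its two neighbours $Y'$ and $Y''$ on the path have larger modules at $c$. If $Y'=Y''$, cancel the two edges. Otherwise replace $Y$, across a square, by the real lattice whose module at $c$ is $Y'_c+Y''_c$. Each operation shortens the path or lowers the sum of the colengths, so the process terminates.

If the place is imaginary, take a vertex $Y$ farthest from the initial vertex $O$. By Lemma \ref{tree}(a), its two neighbours on the path have the same direction from $Y$ as $O$ has. By Lemma \ref{tree}(b) they are equal or adjacent, so $Y$ can be removed.

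Now let $\pi$ be a closed path of good steps, and contract it as above. The contraction involves finitely many lattices, including the middle ones. Choose a real place at which they all agree with $E$, and apply successive generic steps at that place to all of them. Let $\pi^j$ be the image of $\pi$ after $j$ steps.

By Lemma \ref{generic}, each $\pi^j$ consists of good steps, and $\pi^j$ is connected to $\pi^{j+1}$ by a band of squares with good sides. For large $j$, every step in the image of the contraction is good. So $\pi^j$ contracts inside the Cayley graph, and hence so does $\pi$.
\end{proof}

\section{Examples}

\begin{eg}[A \textbf{counterexample} to the conjecture]
Take $\alpha=i$, $(a,b)=(1,-\frac12)$ and $r=1$ in Proposition \ref{three}. We obtain the real loop
\[
g_{-i,\ell'}\,g_{i,\ell},\qquad\ell=\C\cdot(1,-\tfrac12,1),\qquad\ell'=\C\cdot\bigl(1+2i,\tfrac{1-2i}4,1\bigr).
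\]
It has six simple poles, at the roots of $\lambda^6=-1$. None of the generators proposed in \cite{Wan06}, and none of their inverses, has a pole at these points.
\end{eg}

\begin{eg}[A \textbf{type III} transform of the vacuum]
Let $h=1$ and $\alpha=i$, and put $u=x+y$ and $v=x-y$. The function
\[
\phi=e^{iv}+\sqrt2\,e^{-iv/2}\sinh(\sqrt3\,u/2)
\]
solves \eqref{lin} with $\gamma=-i$. It has $a=\bar b=1-i\sqrt{3/2}$, so $a\bar b+\bar ab+1=0$ and $2ab=5$. Integrating \eqref{theta} gives, up to a constant factor,
\[
\Theta=2\sqrt2\,\cosh\frac{\sqrt3\,u}2\,\cos\frac{3v}2-\sinh\sqrt3\,u+3\sqrt3\,u+C .
\]
For all but three real values of $C$, the function $1-2(\ln\Theta)_{xy}$ is the real solution obtained by dressing the vacuum with an element $n=n_{i,\ell,r}$.

This solution is not in the orbit of the vacuum under the group generated by types I and II. Indeed, suppose that $n*F_0=g*F_0$ near the origin, with $g$ in that group. By Lemma \ref{kernel}, $g^{-1}n$ commutes with $N$. The loop $g$ is holomorphic and invertible at $i$, so the residue of $g^{-1}n$ there has row space $\ell$. Then $\ell$ is an eigenline of $N$, which is false because $|a|\ne1$. So the elements of type III are needed for the surfaces as well as for the loops.
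\end{eg}

\end{document}
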